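# Positive solutions of the double shuffle and Kashiwara-Vergne equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, up to scaling, multiple polylogarithms are the only positive characters of the shuffle algebra satisfying Hoffman's relation, a linear form of the Kashiwara-Vergne equation. The hypotheses do not mention the singular points; these come out of the proof. It follows that at every cyclotomic level the positive solutions of the double shuffle equations are the cyclotomic multiple zeta values themselves, although these equations are known to miss some of their relations. The proof realizes a positive character as a continuous Young diagram, and reads Hoffman's relation as a conservation law for its hooks.

## §1. Definitions and main results

There are injections $\mathfrak{grt}_1\hookrightarrow\mathfrak{ds}\hookrightarrow\mathfrak{krv}_2$ between the Grothendieck-Teichmüller, double shuffle and Kashiwara-Vergne Lie algebras. The first is due to Furusho [F] and the second to Schneps ([S]; see also [S2], [EF]). The structure of $\mathfrak{grt}_1$ has recently been determined ([O]; see also [W], [Hi]). What remains is to decide whether the two injections are onto, that is, whether the elementary equations defining $\mathfrak{ds}$ and $\mathfrak{krv}_2$ already force all the relations coming from geometry.

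We do not settle this algebraic question. We solve its counterpart for real solutions subject to a sign condition, for any number of punctures and at any cyclotomic level. In that setting the equations force every relation, since they determine the numbers themselves. The algebraic statement cannot hold in this generality: at level 4, the double shuffle relations and the other standard relations do not give all relations [Z].

Let $A$ be a finite-dimensional associative real algebra, not necessarily unital, and set $V=\mathbb Rx\oplus\mathbb Ry\oplus A^*$. The *letters* are $x$, $y$ and the elements of a fixed basis of $A^*$. A word is *convergent* if it neither starts with $y$ nor ends with $x$. The convergent words, including the empty word, span a subspace $\mathfrak h_A$ of the tensor algebra of $V$ which is closed under the shuffle product $sh(u,v)$. We write $|w|$ for the length of $w$.

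**Definition 1.1.** A *character* is a linear map $Z:\mathfrak h_A\to\mathbb R$ with $Z(1)=1$ and $Z(sh(u,v))=Z(u)Z(v)$. It is *trivial* if it kills all non-empty words. An element $c\in A$ is *admissible* if $1-zc$ is invertible for all $z\in[0,1]$, a unit being adjoined to $A$ if necessary. For such $c$, set
$$\omega_x=\frac{dz}{z},\qquad \omega_y=\frac{dz}{1-z},\qquad \omega_e=e\bigl(c(1-zc)^{-1}\bigr)\,dz\quad(e\in A^*).$$
The *polylogarithm character* $L_c$ is defined by
$$L_c(\ell_1\cdots\ell_n)=\int_{1>z_1>\cdots>z_n>0}\omega_{\ell_1}(z_1)\cdots\omega_{\ell_n}(z_n).\tag{1.1}$$

**Definition 1.2.** Let $m:A^*\to A^*\otimes A^*$ be the transpose of the product of $A$. Let $\partial$ be the derivation of the tensor algebra given by
$$\partial x=xy,\qquad\partial y=-xy,\qquad\partial e=ey-xe-m(e)\quad(e\in A^*).\tag{1.2}$$
It preserves $\mathfrak h_A$. A character satisfies *Hoffman's relation* if $Z(\partial w)=0$ for all $w\in\mathfrak h_A$.

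On words in $x$ and $y$ this is the relation of [H]. Its connection with the Kashiwara-Vergne equations is explained in §4.

**Definition 1.3.** A character $Z$ is *positive* if there is a neighborhood $\mathcal N$ of $0$ in $A^*$ such that $Z(\ell_1\cdots\ell_n)\ge0$ whenever $\ell_1\in x+\mathcal N$, $\ell_n\in y+\mathcal N$, and every other $\ell_i$ lies in $x+\mathcal N$ or in $y+\mathcal N$.

Our main result is the following characterization, in the spirit of the Bohr-Mollerup theorem.

**Theorem 1.1.** *The non-trivial positive characters of $\mathfrak h_A$ satisfying Hoffman's relation are exactly the characters*
$$w\mapsto\lambda^{|w|}L_c(w),$$
*with $\lambda>0$ and $c\in A$ admissible. The pair $(\lambda,c)$ is determined by the character.*

**Remark.** Let $S$ be a finite set with an involution $\sigma\mapsto\bar\sigma$. Let $A_S$ be the real algebra of functions $a:S\to\mathbb C$ with $a(\bar\sigma)=\overline{a(\sigma)}$. The evaluation maps $e_\sigma$ form a basis of $A_S^*\otimes\mathbb C$, and $m(e_\sigma)=e_\sigma e_\sigma$. A character of $\mathfrak h_{A_S}$ is the same as a complex character on convergent words in $x,y,e_\sigma$ that satisfies $Z(\bar w)=\overline{Z(w)}$. We call a complex character positive if it arises in this way from a positive one.

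Here $L_c$ is the system of iterated integrals of the forms $dz/z$, $dz/(1-z)$ and $dz/(z_\sigma-z)$, where $z_\sigma=1/c_\sigma\in\mathbb P^1(\mathbb C)\setminus[0,1]$. Thus theorem 1.1 recovers the moduli of the punctured sphere from equations in which they do not appear. Algebras with nilpotent elements give forms with higher order poles.

**Definition 1.4.** Let $\Gamma$ be a finite abelian group. Take $S=\Gamma\setminus\{1\}$ with $\bar\sigma=\sigma^{-1}$, and put $e_1=y$. Write
$$[k_1,\ldots,k_r;\sigma_1,\ldots,\sigma_r]=x^{k_1-1}e_{\sigma_1}\,x^{k_2-1}e_{\sigma_1\sigma_2}\cdots x^{k_r-1}e_{\sigma_1\cdots\sigma_r}.$$
Let $st$ be the stuffle product of these symbols, in which $(k,\sigma)$ and $(l,\tau)$ merge to $(k+l,\sigma\tau)$. A character satisfies the *double shuffle equations* for $\Gamma$ if, for all convergent $u,v$,
$$Z(st(u,v))=Z(u)Z(v),\qquad Z\bigl(sh(y,u)-st(y,u)\bigr)=0.\tag{1.3}$$

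These equations are part of Racinet's regularized system [R] (cf. [IKZ] for $\Gamma=1$).

**Theorem 1.2.** *The non-trivial positive characters satisfying the double shuffle equations for $\Gamma$ are exactly those given by*
$$Z[k_1,\ldots,k_r;\sigma_1,\ldots,\sigma_r]=\lambda^{k_1+\cdots+k_r}\sum_{n_1>\cdots>n_r>0}\frac{\iota(\sigma_1)^{n_1}\cdots\iota(\sigma_r)^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},$$
*with $\lambda>0$ and $\iota:\Gamma\to\mathbb C^*$ an injective homomorphism. In particular, they satisfy every homogeneous relation satisfied by these series, including the distribution relations and the non-standard relations of [Z].*

In §2 we describe all positive characters. The use of exchangeable random orders there follows Choi and Evans [CE], who treat the case where each letter has finite mass (see also [G], [GO]). In our setting $x$ and $y$ may have infinite mass, and an extra argument is needed. Theorems 1.1 and 1.2 are proved in §3. In §4 we show that the Kashiwara-Vergne group preserves Hoffman's relation, and deduce the corresponding statement for the Kashiwara-Vergne problem.

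## §2. Characterizing positive characters

A *profile* is a pair of measurable functions $\rho:\mathbb R\to[0,1]$ and $g:\mathbb R\to A$ with $\|g\|\le M\min(\rho,1-\rho)$ for some constant $M$. We set $f_x=\rho$, $f_y=1-\rho$, $f_e=e\circ g$, and
$$Z_{\rho,g}(\ell_1\cdots\ell_n)=\int_{u_1<\cdots<u_n}f_{\ell_1}(u_1)\cdots f_{\ell_n}(u_n)\,du_1\cdots du_n.\tag{2.1}$$
The profile is *finite* if (2.1) is finite for all convergent words in $x$ and $y$. In that case (2.1) converges absolutely for every convergent word. For length $\ge2$ this follows from the bound on $g$. For length $1$ it follows from
$$\Bigl(\int\min(\rho,1-\rho)\Bigr)^2\le2Z_{\rho,g}(xy).\tag{2.2}$$

**Theorem 2.1.** *The positive characters of $\mathfrak h_A$ are exactly the $Z_{\rho,g}$ associated to finite profiles.*

Each $Z_{\rho,g}$ is clearly a positive character. The converse is proved after lemma 2.2 and proposition 2.3.

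**Notation.** Fix a positive character $Z$. Choose $\varepsilon>0$ such that $\pm\varepsilon e\in\mathcal N$ for each basis element $e$ of $A^*$. Let $X$ be the set consisting of $x$ and the $x\pm\varepsilon e$, and let $Y$ consist of $y$ and the $y\pm\varepsilon e$. A word in the alphabet $X\sqcup Y$ is *good* if it starts in $X$ and ends in $Y$. Shuffles of good words are good, and $Z\ge0$ on good words. The good words span the part of $\mathfrak h_A$ of length $\ge2$.

If $Z$ kills all good words, then $Z(e)^2=2Z(ee)=0$, so $Z$ is trivial. It then comes from $\rho=\mathbf 1_{(0,\infty)}$ and $g=0$. We exclude this case from now on.

A *labelled set* is a finite set $B$ with a map to $X\sqcup Y$. A *configuration* on $B$ is a total order on $B$ together with a weakly increasing map $B\to[0,1]$. It is *good* if the order spells a good word. Suppose that we are given, for each good word $w$, a measure $M_w$ on $\{0\le t_1\le\cdots\le t_{|w|}\le1\}$. We then write $N_B$ for the measure on good configurations on $B$ which equals $M_w$ on each order spelling $w$.

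**Lemma 2.2.** *There exist measures $M_w$ with the following properties.*

*i) $M_w$ has total mass $Z(w)$, and its one-dimensional marginals have no atoms.*

*ii) On the set of configurations on $B\sqcup B'$ whose restrictions to $B$ and to $B'$ are both good, the restriction map sends $N_{B\sqcup B'}$ to $N_B\otimes N_{B'}$.*

*iii) Let $u$ start in $X$ and let $v$ end in $Y$. If $\sum_{\ell\in X\sqcup Y}a_\ell\ell=0$ in $V$, then $\sum a_\ell M_{u\ell v}=0$.*

**Proof.** Let $\mathcal W$ be the set of good words $w$ with $Z(w)>0$. A *block of type $w$* is an ordered labelled set spelling $w$.

Given countably many blocks with types in $\mathcal W$, we define a random total order on their union, extending the order of each block. The probability that finitely many blocks, of types $w_1,\ldots,w_k$, are interleaved in a prescribed way spelling $v$ is
$$\frac{Z(v)}{Z(w_1)\cdots Z(w_k)}.$$
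By the shuffle relation these probabilities are consistent, so the random order exists by Kolmogorov's theorem. The shuffle relation also shows that its restrictions to disjoint families of blocks are independent. Its law is invariant under permutations of blocks of the same type.

Take reference blocks $B_{v,j}$ for $v\in\mathcal W$ and $j\ge1$, together with one or two extra blocks. For an element $b$ of an extra block and $1\le i\le|v|$, put
$$r_{v,i}(b)=\lim_{n\to\infty}\frac1n\,\#\{j\le n:\text{the $i$-th element of $B_{v,j}$ precedes } b\}.$$
By de Finetti's theorem the limit exists almost surely, and is unchanged if only even $j$, or only odd $j$, are used. Choose weights $a_{v,i}>0$ of sum $1$, and define the *position* of $b$ to be $T(b)=\sum a_{v,i}r_{v,i}(b)$. Each $r_{v,i}$, and hence $T$, is weakly increasing along the order. Using even $j$ for one extra block and odd $j$ for another shows that their position vectors are independent.

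For $w\in\mathcal W$, let $M_w$ be $Z(w)$ times the law of the position vector of an extra block of type $w$. For the other good words let $M_w=0$.

To prove i), let $b,b'$ be the $i$-th elements of two extra blocks of type $w$. By exchangeability, $r_{w,i}(b)$ and $r_{w,i}(b')$ are uniform on $[0,1]$. They are independent, so they differ almost surely. Since all the $r_{v,i}$ are monotone, $T(b)\ne T(b')$ almost surely. But $T(b)$ and $T(b')$ are independent with the same law, so this law has no atoms.

Now observe that $M_w$ is the image under the position map of a measure $Q_w$ on orders, in which the extra block has type $w$. The mass under $Q_w$ of an interleaving of the extra block with reference blocks of types $w_1,\ldots,w_k$, spelling $v$, is $Z(v)/Z(w_1)\cdots Z(w_k)$. This description also holds when $Z(w)=0$. These masses are linear in each interior letter of $w$, which proves iii).

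Finally, take two extra blocks of types $u,v\in\mathcal W$. Restrict the law of the random order to the event that these two blocks are interleaved in a given way, spelling $w$, and multiply it by $Z(u)Z(v)$. The result is $Q_w$. Summing over the interleavings and using the independence of the two position vectors gives ii). If $Z(u)Z(v)=0$, both measures in ii) vanish on the corresponding orders. ◊

Let $J$ be the interior of the smallest closed interval carrying all the marginals of all the $M_w$. By i), these marginals are carried by $J$.

**Proposition 2.3.** *There are locally finite measures $\mu_\ell$ on $J$ without atoms, indexed by $\ell\in X\sqcup Y$, such that $M_{\ell_1\cdots\ell_n}$ is the restriction of $\mu_{\ell_1}\otimes\cdots\otimes\mu_{\ell_n}$ to $t_1<\cdots<t_n$. They satisfy every linear relation satisfied by the $\ell$ in $V$.*

**Proof.** Let $I\subset J$ be a compact interval. A *frame* for $I$ is a labelled set $B$ with a measurable set $\mathcal C$ of good configurations, such that $N_B(\mathcal C)>0$ and each configuration in $\mathcal C$ has points on both sides of $I$. Frames exist. Indeed, some block has a point to the left of $I$ with positive probability, some block has a point to the right, and by ii) we may take their union.

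For any labelled set $U$, define a measure on all configurations on $U$ with values in $I$, good or not, by
$$K_U(\mathcal A)=\frac{N_{B\sqcup U}\bigl(\text{restriction to $B$ in $\mathcal C$, restriction to $U$ in $\mathcal A$}\bigr)}{N_B(\mathcal C)}.$$
The point of the frame is that a configuration in $\mathcal C$ remains good when points of $I$ are added to it.

Let $(B',\mathcal C')$ be a second frame. Applying ii) to the two partitions $(B\sqcup U)\sqcup B'$ and $B\sqcup(B'\sqcup U)$ shows that $K_U$ does not depend on the frame. Applying it to $(B\sqcup U)\sqcup(B'\sqcup U')$ and $(B\sqcup U\sqcup U')\sqcup B'$ shows that restriction sends $K_{U\sqcup U'}$ to $K_U\otimes K_{U'}$.

Let $\mu_\ell$ be $K_U$ for a single point labelled $\ell$. It is finite and has no atoms by i), and the $\mu_\ell$ satisfy the required linear relations by iii). By induction on $\#U$, forgetting the order sends $K_U$ to the product of the $\mu_\ell$. The positions are therefore distinct almost everywhere, and so they determine the order. Thus on the order spelling $\ell_1\cdots\ell_n$, the measure $K_U$ is $\mu_{\ell_1}\otimes\cdots\otimes\mu_{\ell_n}$ restricted to $t_1<\cdots<t_n$.

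If this order is good, then ii) applied to $B\sqcup U$ gives $K_U=N_U$ on $I^n$. Since $K_U$ is independent of the frame, the measures obtained for different $I$ are compatible. Letting $I$ increase to $J$ gives the result. ◊

We can now finish the proof of theorem 2.1. By the linear relations,
$$\mu_{x\pm\varepsilon e}=\mu_x\pm\varepsilon\mu_e,\qquad\mu_{y\pm\varepsilon e}=\mu_y\pm\varepsilon\mu_e$$
for signed measures $\mu_e$. Hence $\varepsilon|\mu_e|$ is bounded by both $\mu_x$ and $\mu_y$.

A primitive of $\mu_x+\mu_y$ is continuous and sends this measure to Lebesgue measure on an interval $J'$. It preserves the strict order of almost every pair of points. Let $\rho$, $1-\rho$ and $e\circ g$ be the densities of the images of $\mu_x$, $\mu_y$ and $\mu_e$. Outside $J'$ put $g=0$, with $\rho=0$ on the left and $\rho=1$ on the right. This extension does not change (2.1) for convergent words.

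We obtain a finite profile with $Z=Z_{\rho,g}$ in length $\ge2$. If $Z(xy)>0$, equality in length $1$ follows from $Z(e)Z(xy)=Z(sh(e,xy))$. If $Z(xy)=0$, then $g=0$ by (2.2), and $Z(e)^2=2Z(ee)=0$. ◊

## §3. Proofs of theorems 1.1 and 1.2

Let $Z=Z_{\rho,g}$ be a positive character. If $Z(xy)=0$, all the integrands in (2.1) vanish almost everywhere and $Z$ is trivial. We therefore assume that $Z(xy)>0$. Then
$$p(u)=\int_{-\infty}^u\rho,\qquad q(u)=\int_u^\infty(1-\rho)$$
are finite. After a translation we may assume that $p(u)-q(u)=u$.

**Notation.** Put $d\nu=(1-\rho)\,du$. For $s<t$, set
$$\kappa(s,t)=\rho(s)(1-\rho(t)),\qquad K(s,t)=g(s)(1-\rho(t))-\rho(s)g(t)-g(s)g(t),$$
$$\alpha=p(t)-p(s),\qquad\beta=q(s)-q(t),\qquad h=t-s=\alpha+\beta.$$
Note that $\|K\|\le\mathrm{const}\cdot\kappa$. Double integrals without further indication are taken over $s<t$ with respect to $ds\,dt$.

Let $Z_{<s}$, $Z_{>t}$ and $Z_{s,t}$ denote the integrals (2.1) with all variables restricted to $(-\infty,s)$, to $(t,\infty)$, and to the union of these two sets. For a letter $\ell$ and a convergent word $w$, put
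$$V^\ell_{s,t}(w)=\sum_{w=u\ell v}Z_{<s}(u)\,Z_{>t}(v).$$
These quantities are finite. Indeed, after bounding each $f_e$ by a multiple of $f_x$, the word $u$ becomes $u'x^k$ with $u'$ convergent, and $Z_{<s}(u'x^k)\le Z(u')p(s)^k$. The word $v$ is treated symmetrically.

**Lemma 3.1.** *The map $Z_{s,t}$ is a character, and*
$$V^\ell_{s,t}(sh(u,v))=V^\ell_{s,t}(u)Z_{s,t}(v)+Z_{s,t}(u)V^\ell_{s,t}(v).\tag{3.1}$$
*Moreover, with $e$ running over the basis of $A^*$, we have the absolutely convergent formula*
$$Z(\partial w)=\iint\Bigl(\kappa\,(V^x_{s,t}-V^y_{s,t})(w)+\sum_ee(K)\,V^e_{s,t}(w)\Bigr).\tag{3.2}$$

**Proof.** On $(s,t)$, replace $f_\ell$ by a constant function of integral $\delta$, and replace the densities of the other letters by $0$. The resulting iterated integrals form a character depending polynomially on $\delta$. Its value at $\delta=0$ is $Z_{s,t}$ and its derivative there is $V^\ell_{s,t}$. This gives (3.1). Formula (3.2) is Fubini's theorem, where $s$ and $t$ are the variables of the two letters created by (1.2). ◊

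Until the proof of theorem 1.1 below, we assume that $Z$ satisfies Hoffman's relation. Replacing $\rho(u)$ by $1-\rho(-u)$ reverses words in $x,y$ and exchanges the two letters. This operation changes the sign of $\partial$, so it preserves Hoffman's relation on such words. We use this symmetry to exchange the roles of $p$ and $q$.

Consider the continuous Young diagram
$$D=\bigcup_u\,(0,p(u))\times(0,q(u)),$$
whose coordinates we also call $(p,q)$. The map $(s,t)\mapsto(p(s),q(t))$ sends $\kappa\,ds\,dt$ to Lebesgue measure on $D$. Thus $(s,t)$ is a cell of $D$, with arm $\alpha$ and leg $\beta$.

Removing the rim hook of this cell leaves a diagram $D_{s,t}\subset D$. It is defined in the same way as $D$, from the points $(p(u),q(u)-\beta)$ for $u\le s$ and the points $(p(u)-\alpha,q(u))$ for $u\ge t$. For a function $\chi(p,q)$, put
$$m_{s,t}(\chi)=\int_{D_{s,t}}\chi\,dp\,dq,$$
$$v_{s,t}(\chi)=\int_t^\infty\chi\bigl(p(u)-\alpha,q(u)\bigr)\,d\nu(u)-\int_{-\infty}^s\chi\bigl(p(u),q(u)-\beta\bigr)\rho(u)\,du.$$
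For $\chi=p^iq^j$ and $w=i!\,j!\,x^{i+1}y^{j+1}$, direct integration gives
$$Z(w)=\int_D\chi\,dp\,dq,\qquad Z_{s,t}(w)=m_{s,t}(\chi),\qquad(V^x_{s,t}-V^y_{s,t})(w)=v_{s,t}(\chi).\tag{3.3}$$
Finally, let $G(s,t)\in A$ be the integral of $g$ over the complement of $(s,t)$. It is a bounded function.

**Lemma 3.2.** *There exists $\theta_0>0$ with the following property. Suppose that each of $\chi_1,\ldots,\chi_k$ is either the real or imaginary part of some $e^{\theta p+\theta'q}$ with $|\mathrm{Re}\,\theta|,|\mathrm{Re}\,\theta'|<\theta_0$, or a function $\varphi(p)$ or $\varphi(q)$ with $\varphi\in C_c^\infty(\mathbb R)$ real. For $F\in C^1(\mathbb R^k)$, write*
$$F_{s,t}=F\bigl(m_{s,t}(\chi_1),\ldots,m_{s,t}(\chi_k)\bigr),\qquad\dot F_{s,t}=\sum_j(\partial_jF)_{s,t}\,v_{s,t}(\chi_j).$$
*Then*
$$\iint\kappa\,\dot F_{s,t}=0,\qquad\iint\bigl(\kappa\,G\,\dot F_{s,t}+K\,F_{s,t}\bigr)=0.\tag{3.4}$$

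**Proof.** For $n\ge3$, Hoffman's relation for $x^{n-1}y$ gives
$$Z(x^ny)=\sum_{j=1}^{n-1}Z(x^jyx^{n-1-j}y)\le Z(xy)\,Z(x^{n-2}y),$$
because every word in the sum occurs in $sh(xy,x^{n-2}y)$. So $Z(x^ny)$ grows at most exponentially, and by symmetry so does $Z(xy^n)$. By (3.3) and the Cauchy-Schwarz inequality, $e^{2\theta_0(p+q)}$ is integrable on $D$ for some $\theta_0>0$.

Suppose that $|\chi|\le e^{\theta_0(p+q)}$. Then $m_{s,t}(\chi)$ is bounded uniformly in $(s,t)$. We also have
$$\int_t^\infty e^{\theta_0p}\,d\nu\le q(t)+\theta_0\int_De^{\theta_0p}\,dp\,dq.$$
Together with the symmetric inequality, this gives
$$|v_{s,t}(\chi)|\le\mathrm{const}\cdot e^{2\theta_0(p(s)+q(t))},$$
which is integrable against $\kappa$. These bounds justify all the limits below.

First let $F$ be the product of the $k$ coordinates, and let the $\chi_j$ be polynomials. Let $w$ be the shuffle product of the elements attached to the $\chi_j$ by (3.3). By lemma 3.1, the two identities (3.4) are Hoffman's relation for $w$ and for the $sh(e,w)$.

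Both identities are multilinear in the $\chi_j$. They extend to exponentials with $|\theta|,|\theta'|<\theta_0$ by Taylor expansion, and then to the strips $|\mathrm{Re}\,\theta|,|\mathrm{Re}\,\theta'|<\theta_0$ by analytic continuation. They extend to the functions $\varphi(p)$ and $\varphi(q)$ by Fourier inversion.

Since the $\chi_j$ may be repeated, (3.4) now holds for every polynomial $F$. The arguments of $F$ stay in a fixed cube, on which polynomials are dense for the $C^1$ norm. ◊

**Lemma 3.3.** *The functions $p$ and $q$ are homeomorphisms from $\mathbb R$ onto $(0,\infty)$.*

**Proof.** Let $P$ be a smooth function with $P(0)=0$ and $P'$ of compact support. Apply the first identity of (3.4) with $k=1$, $F$ the identity and $\chi_1=P'(p)$. Integrating over $s$ gives
$$\int d\nu(t)\int_0^{p(t)}P=\iint_{t<u}\Bigl(P(p(u))-P\bigl(p(u)-p(t)\bigr)\Bigr)\,d\nu(t)\,d\nu(u).\tag{3.5}$$

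Suppose that $q$ vanishes somewhere. Then the essential supremum $p_0$ of $p$ with respect to $\nu$ is finite. It is positive, since $\int p\,d\nu=Z(xy)$. For $0<\delta<p_0/2$, take $P$ non-decreasing, zero up to $p_0-\delta$ and positive afterwards. Then $I=\int P(p)\,d\nu$ is finite and positive, and the left-hand side of (3.5) is at most $\delta I$.

On the right the integrand is non-negative. Where $p(t)\ge\delta$ it equals $P(p(u))$, which is at least $\frac12\bigl(P(p(t))+P(p(u))\bigr)$. So the right-hand side is at least $\frac12\nu\{p\ge\delta\}\,I$. It follows that $\nu\{p\ge\delta\}\le2\delta$ for all small $\delta$, contradicting $Z(xy)>0$. Thus $q>0$ everywhere.

Suppose next that $q$ is constant on an interval $(u_1,u_2)$. Take a non-zero $P\ge0$ supported in $(p(u_1),p(u_2))$. Then $P(p(u))=0$ for $\nu$-almost all $u$, so the right-hand side of (3.5) is $\le0$. But the left-hand side is at least $q(u_2)\int P>0$. Thus $q$ is strictly decreasing.

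By symmetry, $p$ is positive and strictly increasing. The limits at $\pm\infty$ follow from the definitions and from $p-q=u$. ◊

The next lemma says that the arm and the leg can be used as test functions, although they are not values of convergent words. For a function $\eta(\alpha,\beta)$, write $\eta'=\partial_\beta\eta-\partial_\alpha\eta$.

**Lemma 3.4.** *Let $\eta$ be smooth with compact support in $(0,\infty)^2$. Then $\eta(\alpha,\beta)$ has bounded support in $(s,t)$, and for $\chi$ as in lemma 3.2 we have*
$$\iint\kappa\,\eta'=0,\qquad\iint\kappa\,\bigl(\eta\,v_{s,t}(\chi)+\eta'\,m_{s,t}(\chi)\bigr)=0,\tag{3.6}$$
$$\iint\bigl(\kappa\,G\,\eta'+K\,\eta\bigr)=0.\tag{3.7}$$

**Proof.** Let $\eta$ be supported in the square $[1/R,R]^2$. Let $f=q\circ p^{-1}$, a decreasing bijection of $(0,\infty)$. Choose $\delta>0$ so small that
$$f(\delta)>R+f(1/R),\qquad f(\delta+1/R)\ge\delta,$$
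and that the same inequalities hold for $f^{-1}$. Take a smooth $\varphi\ge0$ supported in $(0,\delta)$ with integral $1$, and set
$$\hat\alpha=\int_D\varphi(q)\,dp\,dq-m_{s,t}(\varphi(q)),\qquad\hat\beta=\int_D\varphi(p)\,dp\,dq-m_{s,t}(\varphi(p)).$$

The column of $D_{s,t}$ above $p$ has height $f(p)-\beta$ if $p<p(s)$, and height $f(p+\alpha)$ if $p>p(s)$. So if $p(s)\ge\delta$, then $\hat\beta=\beta$ and $v_{s,t}(\varphi(p))=-1$. Likewise, if $q(t)\ge\delta$, then $\hat\alpha=\alpha$ and $v_{s,t}(\varphi(q))=1$.

We claim that if $p(s)<\delta$, then neither $(\alpha,\beta)$ nor $(\hat\alpha,\hat\beta)$ lies in the square. Suppose first that $\alpha\ge1/R$. Then $\beta$, and the height lost by each column above $(0,\delta)$, are at least $f(\delta)-f(1/R)$. So $\beta>R$ and $\hat\beta>R$. Suppose instead that $\alpha<1/R$. Then $q(t)=f(p(s)+\alpha)\ge\delta$, so $\hat\alpha=\alpha<1/R$. This proves the claim, and by symmetry it also holds when $q(t)<\delta$.

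Hence $\eta(\alpha,\beta)$ is supported in the bounded set where $p(s)\ge\delta$ and $q(t)\ge\delta$. Moreover, for $F_{s,t}=\eta(\hat\alpha,\hat\beta)$ we have $F_{s,t}=\eta(\alpha,\beta)$ and $\dot F_{s,t}=\eta'(\alpha,\beta)$ everywhere. It remains to apply (3.4) to this function and to its product with $m_{s,t}(\chi)$. ◊

**Proposition 3.5.** *There exist $\lambda>0$ and $u_0\in\mathbb R$ such that $\rho(u)=1/(1+e^{-(u-u_0)/\lambda})$ almost everywhere.*

This is the Fermi-Dirac density. The corresponding diagram $D$ is Vershik's limit shape of partitions [V].

**Proof.** We use $(s,h)$ as coordinates, and put $\Delta(u,h)=\rho(u+h)-\rho(u)$. Take $\chi=e^{\theta(p-q)}$ with $0<\mathrm{Re}\,\theta<\theta_0$. On the two parts of the boundary of $D_{s,t}$, the difference of the coordinates equals $u+\beta$ and $u-\alpha$ respectively. Integrating along the rows of $D_{s,t}$, we find
$$\theta\,m_{s,t}(\chi)+\frac1\theta=e^{\theta\beta}E,\qquad v_{s,t}(\chi)=e^{\theta\beta}\Bigl(E-\frac{e^{\theta s}}\theta\Bigr),$$
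where
$$E=\int_{-\infty}^\infty e^{\theta u}\,d\nu(u)-\int_s^\infty e^{\theta u}\Delta(u,h)\,du.$$

By linearity, (3.6) holds for complex $\eta$ and $\chi$. Apply it to $\eta e^{-\theta\beta}$ in place of $\eta$, and add $1/\theta$ times the first identity to $\theta$ times the second. Since $(\eta e^{-\theta\beta})'=(\eta'-\theta\eta)e^{-\theta\beta}$, the result is
$$\iint\kappa\,\bigl(\eta'E-\eta\,e^{\theta s}\bigr)=0.$$
The first term of $E$ is constant, so it contributes nothing by (3.6). We obtain
$$\int_{-\infty}^\infty e^{\theta u}\int_0^\infty\Psi_\eta(u,h)\,dh\,du=0,$$
where
$$\Psi_\eta(u,h)=(\kappa\eta)(u,h)+\Delta(u,h)\int_{-\infty}^u(\kappa\eta')(s,h)\,ds.$$
All these integrals converge absolutely, because $e^{\theta_0u}$ is $\nu$-integrable and $\eta$ has bounded support in $(s,h)$.

By uniqueness of the Fourier transform, $\int\Psi_\eta(u,h)\,dh=0$ for almost all $u$. Multiplying $\eta$ by $(\alpha+\beta)^j$ multiplies $\Psi_\eta$ by $h^j$. As $\Psi_\eta$ has bounded support in $h$, it follows that $\Psi_\eta=0$ almost everywhere.

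Apply this to a sequence of functions $\eta_j$ equal to $1$ on $[1/j,j]^2$. Fix $h$ outside the resulting null set, and let $u$ range over a compact interval. By lemma 3.3, $\alpha$ and $\beta$ are continuous and positive there. So for large $j$ we have $\eta_j=1$ and $\eta_j'=0$ on the interval, and $\kappa$ is a constant multiple of $\Delta$ on it. Since $\int\Delta(u,h)\,du=h\ne0$, the constant is the same for all large intervals. Thus for almost all $h$ and $u$,
$$\rho(u)\bigl(1-\rho(u+h)\bigr)=C(h)\bigl(\rho(u+h)-\rho(u)\bigr),\tag{3.8}$$
where $C(h)=\frac1h\int\rho(u)(1-\rho(u+h))\,du\ge0$. This can be rewritten as
$$(1+C(h))\,\rho(u)\bigl(1-\rho(u+h)\bigr)=C(h)\,\rho(u+h)\bigl(1-\rho(u)\bigr).$$

Since $\int hC(h)\,dh=Z(xy)>0$, this holds for some $h$ with $C(h)>0$. The sets $\{\rho=0\}$ and $\{\rho=1\}$ are then $h$-periodic up to null sets. They are null, because $q$ and $p$ are finite.

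So $\Lambda=\log(\rho/(1-\rho))$ is finite almost everywhere, and $C(h)>0$ for all $h$. For almost all $h>0$ we have
$$\Lambda(u+h)-\Lambda(u)=\log(1+1/C(h))>0\quad\text{for almost all }u.$$
The real numbers $h$ for which $\Lambda(\cdot+h)-\Lambda$ is essentially constant form a subgroup of full measure, hence all of $\mathbb R$. The constant is a measurable additive function of $h$, so it equals $h/\lambda$ with $\lambda>0$. Then $\Lambda(u)-u/\lambda$ is essentially invariant under every translation, so it is essentially constant. ◊

**Proof of theorem 1.1.** Let $Z$ be a non-trivial positive character satisfying Hoffman's relation. Divide $Z(w)$ by $\lambda^{|w|}$ and translate the profile. By theorem 2.1 and proposition 3.5, we may then assume that $\rho(u)=1/(1+e^{-u})$. In this case (3.8) holds everywhere, with $C(h)=1/(e^h-1)$.

Let $\partial_s$ denote the derivative at fixed $h$. We have $\partial_s\alpha=\Delta$ and $\partial_s\beta=-\Delta$, so (3.8) gives $\kappa\eta'=-C(h)\,\partial_s\eta$. Also $\partial_sG=g(s)-g(t)$. Integrating (3.7) by parts therefore gives
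$$\iint\eta(\alpha,\beta)\,\Bigl(K-C(h)\bigl(g(t)-g(s)\bigr)\Bigr)=0.$$
Since $\Delta>0$, the map $(s,t)\mapsto(\alpha,\beta)$ is a diffeomorphism onto $(0,\infty)^2$. Hence
$$K(s,t)=C(h)\bigl(g(t)-g(s)\bigr)\quad\text{almost everywhere.}\tag{3.9}$$

Now change variables by $z=1-\rho(u)$, and write $g(u)=z(1-z)\gamma(z)$. The function $\gamma$ is bounded, by the definition of a profile. The forms $f_x\,du$, $f_y\,du$ and $f_e\,du$ become $dz/z$, $dz/(1-z)$ and $e(\gamma(z))\,dz$, with the orientation reversed. If $z>z'$ correspond to $s<t$, then $C(h)=z'(1-z)/(z-z')$. Thus
$$z'+C(h)=\frac{z'(1-z')}{z-z'},\qquad1-z+C(h)=\frac{z(1-z)}{z-z'}.$$
Substituting these expressions, we see that (3.9) is equivalent to the resolvent identity
$$\gamma(z)-\gamma(z')=(z-z')\,\gamma(z)\gamma(z').\tag{3.10}$$

As $\gamma$ is bounded, (3.10) shows that it agrees almost everywhere with a Lipschitz function on $[0,1]$. This function satisfies (3.10) for all $z\ge z'$. Put $c=\gamma(0)$. Then $\gamma(z)(1-zc)=c$, so $(1+z\gamma(z))(1-zc)=1$. Hence $c$ is admissible and $\gamma(z)=c(1-zc)^{-1}$. This means that $Z=L_c$.

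For uniqueness, note that $L_c(xy)=\zeta(2)$, which determines $\lambda$. The element $c$ is determined by
$$L_c(x^ke)=\int_0^1\frac{(-\log z)^k}{k!}\,e(\gamma(z))\,dz\ \longrightarrow\ e(c)\qquad(k\to\infty).\tag{3.11}$$

Conversely, let $c$ be admissible. The same change of variables shows that $L_c$ comes from a finite profile satisfying (3.8) and (3.9). In particular $L_c$ is positive. By (3.8) and (3.9), the integrand of (3.2) equals
$$C(h)\sum_\ell\bigl(f_\ell(t)-f_\ell(s)\bigr)V^\ell_{s,t}(w)=-C(h)\,\partial_sZ_{s,s+h}(w),$$
where the sum runs over all letters. By dominated convergence, $Z_{s,s+h}(w)$ tends to $L_c(w)$ as $s\to\pm\infty$. So the integral over $s$ vanishes for each $h$, and $L_c(\partial w)=0$. Rescaling by $\lambda>0$ preserves both positivity and Hoffman's relation. ◊

**Proof of theorem 1.2.** The product $sh(y,u)$ is the sum of $yu$ and of the words obtained by replacing one letter $\ell$ of $u$ by $\ell y$. The product $st(y,u)$ is the sum of $yu$ and of the terms obtained by replacing one letter $e_\sigma$, for $\sigma\in\Gamma$, by $e_\sigma e_\sigma+xe_\sigma$. So $sh(y,u)-st(y,u)=\partial u$, and the second equation of (1.3) is Hoffman's relation.

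By theorem 1.1, after rescaling we have $Z=L_c$, where $c_\sigma\notin[1,\infty)$ for $\sigma\ne1$. Put $c_1=1$. For $k\ge2$, the first equation of (1.3) gives
$$Z[k;\sigma]\,Z[k;\tau]=Z[k,k;\sigma,\tau]+Z[k,k;\tau,\sigma]+Z[2k;\sigma\tau].$$
Let $k\to\infty$. Then $Z[k;\sigma]\to c_\sigma$, by (3.11) if $\sigma\ne1$, and because $\zeta(k)\to1$ if $\sigma=1$. The two terms of depth two are bounded by a constant times $\zeta(k,k)$, which tends to $0$. Hence $c_\sigma c_\tau=c_{\sigma\tau}$.

So $\iota(\sigma)=c_\sigma$ is a homomorphism. It is injective, because $c_\sigma\ne1$ for $\sigma\ne1$. The integrals (1.1) are then the usual integral representations of the series in the statement.

Conversely, these series satisfy (1.3) by [R]. They form a positive character by theorem 1.1. ◊

## §4. The Kashiwara-Vergne version

Let $S$ be as in the remark following theorem 1.1. Let $U$ be the algebra of complex non-commutative power series in the $n=\#S+2$ letters $x,y,e_\sigma$. Following [S], we write
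$$\Phi=\Phi(0)+\sum_\ell\Phi_\ell\,\ell=\Phi(0)+\sum_\ell\ell\,\Phi^\ell,$$
and we let $(\Phi|w)$ denote the coefficient of $w$ in $\Phi$.

A homogeneous element of $\mathfrak{krv}_n$ of degree $k$ (cf. [AT]) is a family of Lie polynomials $F(\ell)$ of degree $k$ such that, for some constant $a$,
$$\sum_\ell[\ell,F(\ell)]=0,\qquad tr\Bigl(\sum_\ell F(\ell)_\ell\,\ell\Bigr)=a\;tr\Bigl(\bigl(\textstyle\sum_\ell\ell\bigr)^k-\sum_\ell\ell^k\Bigr).\tag{4.1}$$
Here $tr$ is the projection onto cyclic words. Let $D_F$ be the derivation $\ell\mapsto[\ell,F(\ell)]$. The element $F$ acts on paths from the puncture $x$ to the puncture $y$ by
$$\delta_F(\Phi)=D_F(\Phi)+F(y)\Phi-\Phi F(x).$$
This operator commutes with left multiplication by $y$ and with right multiplication by $x$. It therefore acts on $U/(yU+Ux)$.

We identify a complex linear form $Z$ on convergent words with the class of $\sum(-1)^{d(w)}Z(w)\,w$ in this quotient, where $d(w)$ is the number of letters of $w$ other than $x$. The transpose of $\delta_F$ is a derivation of the shuffle product. So the prounipotent group $KRV_n$ of $\mathfrak{krv}_n$ acts on complex characters.

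The link between (4.1) and the contraction operator $\mu$ used below is known through the reduced coaction equation ([ANR], [K], [HR]). We give a direct proof of the statement that we need.

**Proposition 4.1.** *The action of $KRV_n$ preserves Hoffman's relation.*

**Proof.** The signs $(-1)^{d(w)}$ transform $-\partial$ into the derivation $\ell\mapsto\ell y+x\ell-\ell\ell$. Its transpose is
$$H=\partial_x+\partial_y-\tilde\mu.$$
Here $\partial_x$ and $\partial_y$ delete one letter $x$ or $y$ in all possible ways. The operator $\tilde\mu$ is defined by $y\,\tilde\mu(\Phi)\,x=\mu(y\Phi x)$, where $\mu$ contracts one factor $\ell\ell$ to $\ell$ in all possible ways. Hoffman's relation says that $H\Phi\in yU+Ux$. So it is enough to show that $[H,\delta_F]$ takes its values in $yU+Ux$.

Set $b(\ell w)=(F(\ell)|w)$. The first equation of (4.1) says that $b$ is invariant under cyclic permutations; this corresponds to the push-invariance of [S]. For a word $v$ of length $k$, let $\Sigma(v)$ be the sum of the values of $b$ on the $k$ words obtained by doubling one letter of $v$. The second equation of (4.1) says that $\Sigma(v)=0$ if $v$ is a power of a letter, and $\Sigma(v)=ka$ otherwise.

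The operators $\partial_x$ and $\partial_y$ commute with $D_F$. Moreover $(\partial_x+\partial_y)(F(y)-F(x))=0$. This is clear for $k\ge2$, and for $k=1$ it follows from $b(xy)=b(yx)$ and $b(xx)=b(yy)=0$. Hence $\partial_x+\partial_y$ commutes with $\delta_F$.

Next, $y\,\delta_F(\Phi)\,x$ is obtained from $y\Phi x$ by inserting $\psi=F(\ell)-F(\ell')$ between two consecutive letters $\ell,\ell'$, in all possible ways. An insertion and a contraction at different places commute, and nothing is inserted when $\ell=\ell'$. So $[\tilde\mu,\delta_F]$ is given by inserting $\mu(\psi)+\psi^\ell+\psi_{\ell'}$ in the same manner.

By the cyclic invariance of $b$, the coefficient of a word $w$ in this element is $\Sigma(\ell w)-\Sigma(\ell'w)$. The element is therefore $ka(\ell'^{\,k-1}-\ell^{k-1})$. The sum over consecutive pairs telescopes, and we obtain
$$[H,\delta_F](\Phi)=ka\,\bigl(y^{k-1}\Phi-\Phi\,x^{k-1}\bigr).$$
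This is zero for $k=1$, and lies in $yU+Ux$ for $k\ge2$. ◊

**Theorem 4.2.** *i) Suppose that a positive character is obtained from a polylogarithm character by an element of $KRV_n$ and a non-zero complex rescaling. Then it is of the form $w\mapsto\lambda^{|w|}L_c(w)$ with $\lambda>0$.*

*ii) Let $\Phi\ne1$ be a group-like series in $x,y$ without linear term, such that $(-1)^{d(w)}(\Phi|w)\ge0$ for all convergent $w$. Then the following are equivalent: $\Phi$ solves the Kashiwara-Vergne problem in the sense of [KM]; $\Phi$ satisfies the regularized double shuffle relations; $\Phi$ is a Drinfeld associator; $\Phi=\Phi_{KZ}(\lambda x,\lambda y)$ for some $\lambda>0$.*

**Proof.** Part i) follows from proposition 4.1 and theorem 1.1.

For ii), the rescaled series $\Phi_{KZ}(\lambda x,\lambda y)$ are associators, and associators satisfy the regularized double shuffle relations by [F]. The main theorem of [KM] states that $\Phi$ solves the Kashiwara-Vergne problem if and only if it satisfies those regularized double shuffle relations in which one factor has depth one. Taking this factor to be $y$ gives Hoffman's relation.

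Theorem 1.1 with $A=0$ then shows that the convergent coefficients of $\Phi$ are those of some $\Phi_{KZ}(\lambda x,\lambda y)$. A group-like series without linear term is determined by its convergent coefficients. ◊
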